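\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\C{\mathbb C}
\newcommand\D{\mathbb D}
\newcommand\T{\mathbb T}
\newcommand\RR{\mathcal R}
\newcommand\WW{\mathcal W}
\newcommand\ZZ{\mathcal Z}
\newcommand\abpe{\operatorname{abpe}}

\begin{document}

\title[Cyclic Subnormal Operators]{Similarity and Quasisimilarity of Cyclic Subnormal Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S_\mu$ be multiplication by $z$ on $P^2(\mu).$ We give necessary and sufficient conditions for $S_\mu$ and $S_\nu$ to be similar, and to be quasisimilar, for arbitrary compactly supported measures $\mu$ and $\nu.$ The invariant is an extension of the Christoffel function of $\mu$ from points to representing measures. The invariants of $\mu$ and $\nu$ define a non-negative superharmonic function $g.$ For irreducible operators we show that (1) they are unitarily equivalent iff $g=0,$ (2) they are similar iff $g$ is bounded, and (3) they are quasisimilar iff $g$ is finite and the bounded analytic function determined by its greatest harmonic minorant is cyclic for both. The ordinary Christoffel function, and hence the usual bounded-potential condition on Cowen--Douglas curvatures, does not suffice: we construct two operators that are not quasisimilar although their Christoffel functions agree everywhere within a factor $1+\epsilon.$ Without cyclicity, the similarity problem for subnormal operators contains the similarity problem for all tuples of Hilbert space operators.
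\end{abstract}
\maketitle

\section{\textbf{Introduction}}

\subsection{Backgrounds}
Two Hilbert space operators $S$ and $T$ are {\em similar} if $XS=TX$ for some invertible operator $X.$ They are {\em quasisimilar} if $XS=TX$ and $SY=YT$ for some injective operators $X$ and $Y$ with dense ranges.

Let $\mu$ be a finite positive measure with compact support in $\C.$ We write $\|\cdot\|_\mu$ for the norm of $L^2(\mu),$ $P^2(\mu)$ for the closure of the polynomials, and $S_\mu$ for multiplication by $z$ on $P^2(\mu).$ Up to unitary equivalence, the $S_\mu$ are exactly the cyclic subnormal operators (see \cite{conway}). The reciprocal of the Christoffel function of $\mu$ is
\[
K_\mu(\lambda)=\sup\{|p(\lambda)|^2:~p\text{ a polynomial},~\|p\|_\mu\le1\}.
\]
The largest open set on which $K_\mu$ is locally bounded is the set $\abpe(\mu)$ of analytic bounded point evaluations. Each $f\in P^2(\mu)$ determines an analytic function $\hat f$ on $\abpe(\mu),$ and $f=\hat f$ there $\mu$-a.e.

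Yang \cite{y24} determined when a function in $R^\infty(\sigma(S),\mu)$ gives an invertible multiplication operator on the space of a subnormal operator $S.$ An operator intertwining $S_\mu$ and $S_\nu$ is a multiplication operator between two different spaces. The classification problem asks whether an invertible one, or one with dense range, exists at all:
\newline
(Q1) For which $\mu$ and $\nu$ are $S_\mu$ and $S_\nu$ similar?
\newline
(Q2) For which $\mu$ and $\nu$ are they quasisimilar?
\newline
(Q3) Does either relation follow when $K_\mu$ and $K_\nu$ are comparable?

We answer these questions without regularity assumptions on the measures.

\subsection{Known Results}
We use Thomson's structure theorem \cite{thomson} (see also \cite[Chapter VIII]{conway}).

\begin{theorem}[Thomson]\label{Thomson}
There are mutually singular measures $\mu_i$ with sum $\mu$ such that
\[
P^2(\mu)=L^2(\mu_0)\oplus\bigoplus_{i\ge1}P^2(\mu_i),
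\]
where $S_{\mu_i}$ is irreducible and not normal for $i\ge1.$ The sets $G_i=\abpe(\mu_i),$ $i\ge 1,$ are simply connected and are the components of $\abpe(\mu).$ The map $f\mapsto\hat f$ is injective on $P^2(\mu_i),$ and it is an isometric isomorphism and a weak-star homeomorphism of $P^2(\mu_i)\cap L^\infty(\mu_i)$ onto $H^\infty(G_i).$
\end{theorem}

We call $\mu$ {\em analytic on} $G$ if $S_\mu$ is irreducible and not normal and $\abpe(\mu)=G.$ In that case we identify $f$ with $\hat f.$

The study of (Q1) and (Q2) began with Clary \cite{clary}, who answered both when one operator is the unilateral shift. Hastings \cite{hastings} treated subnormal operators quasisimilar to isometries, and McCarthy \cite{mccarthy} obtained analogues of Clary's theorem for rationally cyclic operators. Spectral invariants of quasisimilarity were found by Raphael \cite{raphael} and Yang \cite{y90}. Conway \cite{c80} proved that quasisimilar subnormal operators have unitarily equivalent normal parts. These invariants are far from complete; for instance, they do not separate the Hardy shift from the Bergman shift.

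Question (Q3) comes from the work of Cowen and Douglas \cite{cd78}. The curvature $-\partial\bar\partial\log K_\mu$ is a complete unitary invariant, and they asked how it governs similarity. Kwon and Treil \cite{kt}, and Douglas, Kwon, and Treil \cite{dkt}, showed under contractivity assumptions that an operator is similar to a Hardy or weighted Bergman backward shift precisely when the difference of the curvatures has a bounded potential. In these classification theorems one of the two operators is a fixed model.

\subsection{Main Results}
Let $\mu$ be analytic on $G.$ For a probability measure $\omega$ with compact support in $G,$ define
\begin{equation}\label{PhiDef}
\Phi_\mu(\omega)=\sup\Big\{\frac12\int\log\sum_j|p_j|^2\,d\omega:~\sum_j\|p_j\|_\mu^2\le1\Big\},
\end{equation}
where $\{p_j\}$ runs over finite sets of polynomials. Then $\Phi_\mu(\delta_\lambda)=\frac12\log K_\mu(\lambda).$ For finitely supported $\omega,$ Proposition \ref{Gram} computes $\Phi_\mu(\omega)$ from a Gram matrix of reproducing kernels.

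For $\lambda\in G,$ let $\RR_\lambda$ be the set of those $\omega$ for which $\int u\,d\omega=u(\lambda)$ whenever $u$ is harmonic on $G.$ If $\nu$ is also analytic on $G,$ set
\begin{equation}\label{gDef}
g_{\mu,\nu}(\lambda)=\sup_{\RR_\lambda}\,(\Phi_\nu-\Phi_\mu)-\inf_{\RR_\lambda}\,(\Phi_\nu-\Phi_\mu).
\end{equation}
We shall see that $g_{\mu,\nu}$ is either identically $+\infty$ or a finite continuous superharmonic function. In the second case let $h\ge 0$ be its greatest harmonic minorant, and let $\Theta_{\mu,\nu}\in H^\infty(G)$ be a function with $|\Theta_{\mu,\nu}|=e^{-h}.$

\begin{theorem}\label{Main}
Let $\mu$ and $\nu$ be analytic on $G.$
\newline
(1) $S_\mu$ and $S_\nu$ are unitarily equivalent if and only if $g_{\mu,\nu}=0.$
\newline
(2) $S_\mu$ and $S_\nu$ are similar if and only if $g_{\mu,\nu}$ is bounded. The similarity and its inverse can then be bounded in terms of $\sup g_{\mu,\nu}$ alone.
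\newline
(3) $S_\mu$ and $S_\nu$ are quasisimilar if and only if $g_{\mu,\nu}$ is finite and $\Theta_{\mu,\nu}$ is a cyclic vector for both $S_\mu$ and $S_\nu.$
\end{theorem}

Corollary \ref{General} removes the assumption of irreducibility, and so answers (Q1) and (Q2) for all cyclic subnormal operators. The conditions involve no unknown intertwiner. They are stated through the extremal problem \eqref{PhiDef} and, in (3), the cyclicity of one specified function, so they are not geometric conditions on the measures.

Two further results limit what a simpler or more general answer could be. Theorem \ref{Example} answers (Q3) negatively, so knowing $\Phi_\mu$ up to a bounded error at point masses is not enough. Theorem \ref{Wild} shows that a similarity classification of all subnormal operators would classify all tuples of operators. We do not treat rationally cyclic operators.

The proof of Theorem \ref{Main} starts from a domination theorem (Theorem \ref{Dom}), which we prove with Cauchy transforms of annihilating measures. It makes the existence of a zero-free multiplier a convex problem, which is solved in Theorem \ref{Duality}. For each point of $G$ this produces a multiplier that is optimal at that point. In Section 4 these multipliers are combined into one, by a corona theorem for similarity and by the Riesz decomposition for quasisimilarity.

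Throughout, $\D(a,r)=\{|z-a|<r\},$ $\D=\D(0,1),$ and $m$ is normalized arc length on $\T=\partial\D.$

\section{\textbf{An Example with Comparable Christoffel Functions}}

\begin{theorem}\label{Example}
For every $\epsilon>0$ there are measures $\mu$ and $\nu,$ analytic on $\D,$ such that
\[
K_\nu(\lambda)\le K_\mu(\lambda)\le(1+\epsilon)K_\nu(\lambda),\quad\lambda\in\D,
\]
and no operator $X$ with dense range satisfies $XS_\mu=S_\nu X.$
\end{theorem}

The building block is a failure of the reproducing kernel thesis. Nazarov and Volberg \cite{nv} found such a failure for model spaces. Ours imitates the Dirichlet space of a tree (see \cite{arsawyer}).

\begin{lemma}\label{Block}
For $\epsilon,M>0$ there are a measure $\alpha$ on $\overline\D,$ with $P^2(\alpha)=H^2$ under an equivalent norm, and a finitely supported positive measure $\beta$ on $\D$ such that:
\newline
(1) $\|k\|_\beta^2\le\epsilon\|k\|_\alpha^2$ for every eigenvector $k$ of $S_\alpha^*;$
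\newline
(2) $\|p\|_\beta^2>M\|p\|_\alpha^2$ for some polynomial $p.$
\end{lemma}

\begin{proof}
Fix $n>32M/\epsilon.$ Let $V$ be the set of binary words of length less than $n,$ and let $L$ be the set of words of length $n,$ with the uniform probability. For $v\in V,$ let $e_v\in L^2(L)$ equal $2^{|v|/2}$ on the extensions of $v$ and $0$ elsewhere. If $v$ is a prefix of $w,$ then $(e_v,e_w)=2^{(|v|-|w|)/2}.$ By Schur's test,
\begin{equation}\label{Chain}
\Big\|\sum c_ve_v\Big\|^2\le6\sum|c_v|^2\quad\text{if $c$ is supported on a chain.}
\end{equation}
On the other hand, $c_v=2^{-|v|/2}$ gives $\sum|c_v|^2=n$ and $\sum c_ve_v\equiv n.$

Let $\eta>0$ be small. We define discs $D_v=\D(a_v,\rho_v)$ for $v\in V\cup L,$ and we put $b_v=\eta\rho_v/(z-a_v).$ Thus $|b_v|\le\eta$ off $D_v.$ Start with $D_\emptyset=\D(0,\eta).$ Given $D_v,$ choose disjoint discs
\[
D_{v0},\,D_{v1}\subset\{|b_v-2^{|v|/2}|<\eta\}\subset D_v\setminus\{a_v\}.
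\]
Set $Q=\prod_{v\in V}(z-a_v)$ and
\[
\alpha=|Q|^{-2}m+\sum_{v\in V}|\eta\rho_vQ'(a_v)|^{-2}\delta_{a_v}.
\]
The formula $f/Q=h+\sum_{v\in V}c_vb_v$ identifies $f\in H^2$ with $(h,c)\in H^2\oplus\C^V.$ Since $b_v\perp H^2$ in $L^2(m),$
\[
\|f\|_\alpha^2=\|h\|_m^2+((I+\Gamma)c,c),\qquad0\le\Gamma\le2^n\eta^2I.
\]
Define $Tf\in L^2(L)$ by $Tf(x)=(f/Q)(a_x).$ As $\eta\to0$ with $n$ fixed,
\begin{equation}\label{Tapprox}
\Big\|Tf-h(0)-\sum c_ve_v\Big\|\le o(1)\|f\|_\alpha.
\end{equation}
In particular $\|T\|^2>n/2$ for small $\eta.$

The eigenvectors of $S_\alpha^*$ are the multiples of the reproducing kernels at points $\lambda\in\D.$ If $Q(\lambda)\ne0,$ the kernel is a multiple of the vector $k$ given by
\[
h=(1-\bar\lambda z)^{-1},\qquad c=(I+\Gamma)^{-1}\big(\overline{b_v(\lambda)}\big)_{v\in V}.
\]
We have $\|k\|_\alpha\ge\max(1,\|c\|),$ and the words $v$ with $\lambda\in D_v$ form a chain. Hence, uniformly in $\lambda,$ the vector $c$ is within $o(1)\|k\|_\alpha$ of a vector supported on a chain. By \eqref{Chain} and \eqref{Tapprox},
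\[
\|Tk\|\le(1+\sqrt6+o(1))\|k\|_\alpha\le4\|k\|_\alpha
\]
for small $\eta.$ By continuity the same bound holds for the kernels at the zeros of $Q.$ Now take the measure $\beta$ for which $\|f\|_\beta^2=\frac\epsilon{16}\|Tf\|^2.$
\end{proof}

\begin{proof}[Proof of Theorem \ref{Example}]
Let $r_j=1-2^{-j}.$ For $j\ge1,$ let $m_j$ be arc length on $|z|=r_j,$ and let $\Delta_j$ be a closed disc in $\{r_j<|z|<r_{j+1}\}.$ Apply Lemma \ref{Block} with $\epsilon_j=2^{-j-1}\epsilon$ and $M_j=\exp(4^j),$ and move the resulting measures affinely to measures $\alpha_j,\beta_j$ on $\Delta_j.$ We choose numbers $t_j>0$ inductively and put
\[
\mu_j=\sum_{i\le j}t_i(m_i+\alpha_i),\qquad\nu_j=\mu_j+\sum_{i\le j}t_i\beta_i.
\]
The norms of $\mu_j$ and $\nu_j$ are equivalent on polynomials. By Runge's theorem, $P^2(t_j\alpha_j)$ is a reducing summand of $P^2(\mu_j).$

Given $t_1,\dots,t_j,$ we claim that there are $\delta_j>0$ and a polynomial $p_j$ such that every positive measure $\rho$ on $\overline\D$ with $\|\rho\|<\delta_j$ satisfies:
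\newline
(a) $t_j\|k\|_{\beta_j}^2\le2\epsilon_j$ for each unit eigenvector $k$ of $S_{\mu_j+\rho}^*;$
\newline
(b) $t_j\|p_j\|_{\beta_j}^2>M_j\|p_j\|_{\mu_j+\rho}^2;$
\newline
(c) $K_{\nu_j+\rho}(\lambda)\ge(1-\frac1j)K_{\nu_j}(\lambda)$ for $|\lambda|\le r_{j-1}.$

Property (b) follows from Lemma \ref{Block} (2). For (c), by compactness finitely many polynomials are nearly extremal for $K_{\nu_j}$ throughout $\{|\lambda|\le r_{j-1}\},$ and a small $\rho$ changes their norms little.

If (a) failed for every $\delta_j,$ there would be $\rho_l$ with $\|\rho_l\|\to0$ and unit eigenvectors $k_l$ violating it. We may assume that their eigenvalues $\bar\lambda_l$ tend to $\bar\lambda$ and that $k_l\to k$ weakly in $P^2(\mu_j).$ For each polynomial $p,$
\[
0=\int(z-\lambda_l)p\,\bar k_l\,d(\mu_j+\rho_l)\longrightarrow\int(z-\lambda)p\,\bar k\,d\mu_j.
\]
So the component of $k$ in $P^2(t_j\alpha_j)$ is zero or an eigenvector of the adjoint, and its norm is at most $1.$ Thus $t_j\|k\|_{\beta_j}^2\le\epsilon_j.$ This is a contradiction, since $k_l\to k$ on the finite support of $\beta_j.$ The claim is proved.

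Let $t_j$ decrease so fast that $\mu=\lim\mu_j$ and $\nu=\lim\nu_j$ satisfy $\|\nu-\nu_j\|<\delta_j$ for all $j.$ Both measures are carried by $\D,$ and because of the circles, $\abpe(\mu)=\abpe(\nu)=\D.$ Every element of either space therefore agrees a.e. with an analytic function on $\D,$ so both measures are analytic on $\D.$ Clearly $K_\nu\le K_\mu.$

Let $k$ be the normalized reproducing kernel of $P^2(\mu)$ at $\lambda.$ Then $k\in P^2(\nu_j),$ and $\|k\|_{\nu_j}^2\le1+\epsilon$ by (a). Hence $K_\mu(\lambda)\le(1+\epsilon)K_{\nu_j}(\lambda).$ Letting $j\to\infty$ and using (c), we get $K_\mu\le(1+\epsilon)K_\nu.$

Suppose that $XS_\mu=S_\nu X$ and $X$ has dense range. Then $X$ is multiplication by $\phi=X1,$ which has no zeros in $\D.$ Since $P^2(\nu)\subset P^2(\mu),$ the function $\phi$ is a multiplier of $P^2(\mu)$ and so is bounded. Harnack's inequality gives $|\phi|^2\ge\exp(-C2^j)$ on $\Delta_j.$ By (b), $\|X\|^2\ge\exp(4^j-C2^j)$ for all $j,$ which is impossible.
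\end{proof}

\section{\textbf{Multipliers from $P^2(\mu)$ to $P^2(\nu)$}}

In this section and the next, $\mu$ and $\nu$ are analytic on $G.$ If $XS_\mu=S_\nu X$ and $\phi=X1,$ then $Xf=\phi f$ on $G$ for all $f\in P^2(\mu).$ We call $\phi$ a {\em multiplier}. A non-zero multiplier is injective, and a multiplier with dense range has no zeros. Let $\ZZ(\mu,\nu)$ be the set of zero-free multipliers from $P^2(\mu)$ to $P^2(\nu)$ of norm at most one, and put
\[
U_{\mu,\nu}(\lambda)=\inf_{\omega\in\RR_\lambda}\big(\Phi_\nu(\omega)-\Phi_\mu(\omega)\big)\in[-\infty,\infty).
\]
Then $g_{\mu,\nu}=-U_{\mu,\nu}-U_{\nu,\mu}.$ Our goal here is the following formula.

\begin{theorem}\label{Duality}
For every $\lambda\in G,$
\[
U_{\mu,\nu}(\lambda)=\max\{\log|\phi(\lambda)|:~\phi\in\ZZ(\mu,\nu)\},
\]
where the maximum of the empty set is $-\infty.$
\end{theorem}

We may assume that $G=\D.$ Indeed, let $\varphi:G\to\D$ be conformal, regarded as an element of $P^2(\mu)\cap L^\infty(\mu),$ and let $\tilde\mu$ be the image of $\mu$ under $\varphi.$ The polynomials in $\varphi$ are weak-star dense in $H^\infty(G).$ By Theorem \ref{Thomson}, $f\mapsto f\circ\varphi$ is therefore a unitary map of $P^2(\tilde\mu)$ onto $P^2(\mu),$ and $\tilde\mu$ is a measure on $\overline\D$ that is analytic on $\D.$ Multipliers and representing measures are carried along. So is $\Phi_\mu,$ by \eqref{PhiW} below. So is the cyclicity of $\theta\in H^\infty,$ which means that $\theta P^2(\mu)$ is dense.

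\subsection{A domination theorem}
The representation of the Cauchy transform in the next proof is the one used by Aleman, Richter, and Sundberg \cite{ars} to study boundary values.

\begin{theorem}\label{Dom}
Let $f_j\in P^2(\mu)$ with $\sum_j\|f_j\|_\mu^2<\infty,$ and let $F_i$ be countably many analytic functions such that
\[
\sum_i|F_i(z)|^2\le\sum_j|f_j(z)|^2,\quad z\in\D.
\]
Then each $F_i$ belongs to $P^2(\mu),$ and $\sum_i\|F_i\|_\mu^2\le\sum_j\|f_j\|_\mu^2.$
\end{theorem}

\begin{proof}
We may assume that there are finitely many $F_i.$ Let $\tau_i$ be finitely supported complex measures on $\D,$ and let $k_i\in P^2(\mu)$ satisfy $\int h\,d\tau_i=(h,k_i)$ for $h\in P^2(\mu).$ Write $|f|=(\sum|f_j|^2)^{1/2},$ and likewise for other families. By the Riesz representation theorem it suffices to prove
\begin{equation}\label{DomGoal}
\Big|\sum_i\int F_i\,d\tau_i\Big|\le\int|f||k|\,d\mu.
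\end{equation}

The measure $\sigma_i=\bar k_i\mu-\tau_i$ annihilates the polynomials. Let
\[
u_i(z)=\int\frac{d\sigma_i(\zeta)}{\zeta-z}.
\]
For a polynomial $h$ and $z\in\D,$ the measure $\sigma_i$ annihilates $\frac{h(\zeta)-h(z)}{\zeta-z}$ and $\frac{\bar zh(\zeta)}{1-\bar z\zeta}.$ Hence, for almost every $z\in\D,$
\begin{equation}\label{CT}
h(z)u_i(z)=\int\frac{(1-|z|^2)\,h(\zeta)}{(\zeta-z)(1-\bar z\zeta)}\,d\sigma_i(\zeta).
\end{equation}
As elements of $L^1_{loc}(\D),$ both sides depend continuously on $h\in P^2(\mu).$ So \eqref{CT} holds for $h=f_j.$ Take the $\ell^2$ norm over the pairs $(i,j).$ With the finite positive measure $\rho=|f|\,(|k|\mu+\sum_i|\tau_i|),$ we obtain
\[
\Big|\sum_iF_i(z)u_i(z)\Big|\le|f(z)||u(z)|\le\int\frac{1-|z|^2}{|\zeta-z||1-\bar z\zeta|}\,d\rho(\zeta).
\]

The means of $|\zeta-z|^{-2}$ and $|1-\bar z\zeta|^{-2}$ over $|z|=r$ are $|r^2-|\zeta|^2|^{-1}$ and $(1-r^2|\zeta|^2)^{-1}\le(1-r^2)^{-1}.$ By Fubini's theorem, Cauchy's formula, and the Cauchy--Schwarz inequality, for almost every $r<1,$
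\begin{equation}\label{Circle}
\begin{aligned}
\Big|\sum_i\int_{|\zeta|<r}F_i\,d\sigma_i\Big|
&=\Big|\frac1{2\pi}\int_{|z|=r}\sum_iF_iu_i\,dz\Big|\\
&\le\int\Big(\frac{1-r^2}{|r^2-|\zeta|^2|}\Big)^{1/2}d\rho(\zeta).
\end{aligned}
\end{equation}
Average over $r^2\in(1-\epsilon,1).$ The average of the last integrand is at most $3.$ It equals $1$ if $|\zeta|=1,$ and it tends to $0$ with $\epsilon$ if $|\zeta|<1.$ Dominated convergence in \eqref{Circle} gives
\[
\Big|\sum_i\int_\D F_i\bar k_i\,d\mu-\sum_i\int F_i\,d\tau_i\Big|\le\rho(\T)=\int_\T|f||k|\,d\mu.
\]
Since $|\sum_iF_i\bar k_i|\le|f||k|$ on $\D,$ this proves \eqref{DomGoal}.
\end{proof}

\subsection{The functional $\Phi_\mu$ and Proof of Theorem \ref{Duality}}
Let $\WW_\mu$ be the convex set of functions $W=\sum_j|f_j|^2$ on $\D,$ where $f_j\in P^2(\mu)$ and $\sum_j\|f_j\|_\mu^2\le1.$ If $k_z$ is the reproducing kernel, these are the functions $W(z)=(Ak_z,k_z)$ with $A\ge0$ and $\operatorname{tr}A\le1.$ Such operators form a compact set in the weak operator topology, so every sequence in $\WW_\mu$ has a subsequence converging pointwise to an element of $\WW_\mu.$ Also $W\le K_\mu.$ Replacing $W$ by $(1-\epsilon)W+\epsilon/\|\mu\|$ and approximating uniformly on the support of $\omega,$ we see that
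\begin{equation}\label{PhiW}
\Phi_\mu(\omega)=\sup_{W\in\WW_\mu}\frac12\int\log W\,d\omega.
\end{equation}
The supremum is finite, and it may be restricted to strictly positive $W.$

The next formula is not needed for the main theorem, but it shows how $\Phi_\mu$ extends $K_\mu.$ The same convex program is used in \cite{agos} to estimate permanents.

\begin{proposition}\label{Gram}
If $\omega=\sum_{j=1}^nt_j\delta_{z_j}$ with $t_j>0,$ then
\[
2\Phi_\mu(\omega)=\min\Big\{\sum_jt_j\log(t_jd_j):~\big[(k_{z_j},k_{z_i})\big]_{i,j}\le\operatorname{diag}(d_1,\dots,d_n)\Big\}.
\]
\end{proposition}

\begin{proof}
The matrix inequality says that $\sum_j|f(z_j)|^2/d_j\le\|f\|_\mu^2$ for all $f.$ If it holds and $W\in\WW_\mu,$ then $\sum_jt_j\log\frac{W(z_j)}{t_jd_j}\le0$ by Jensen's inequality. Conversely, let $W$ attain the supremum in \eqref{PhiW}. For a unit vector $f,$ differentiation along $(1-s)W+s|f|^2$ at $s=0$ gives $\sum_jt_j|f(z_j)|^2/W(z_j)\le1.$ So $d_j=W(z_j)/t_j$ is admissible.
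\end{proof}

\begin{proof}[Proof of Theorem \ref{Duality}]
If $\phi\in\ZZ(\mu,\nu),$ then $|\phi|^2\WW_\mu\subset\WW_\nu$ and $\log|\phi|$ is harmonic. Hence $\log|\phi(\lambda)|\le U_{\mu,\nu}(\lambda).$

Now suppose that $c=U_{\mu,\nu}(\lambda)>-\infty.$ Let $\mathcal U$ be the set of real harmonic functions $u$ on $\D$ with $u(\lambda)=c.$ For $u\in\mathcal U,$ with conjugate $\tilde u,$ and $f\in P^2(\mu),$ put
\[
N(u,f)=\|e^{u+i\tilde u}f\|_\nu^2,
\]
with the value $+\infty$ if the function is not in $P^2(\nu).$ This is lower semicontinuous under locally uniform convergence. It is convex in $u$ by Theorem \ref{Dom}, because
\[
e^{2(su_1+(1-s)u_2)}|f|^2\le se^{2u_1}|f|^2+(1-s)e^{2u_2}|f|^2.
\]
Let $f_0,f_1,\dots$ be dense in the unit sphere of $P^2(\mu),$ with $f_0$ constant.

{\em Step 1. If $t_0,\dots,t_n>0$ have sum $1,$ then $\sum_it_iN(u,f_i)\le1$ for some $u\in\mathcal U.$}

Let $W=\sum_it_i|f_i|^2,$ a strictly positive element of $\WW_\mu.$ Fix $r<1.$ Let $\mathcal K$ be the set of real continuous functions $w$ on $\{|z|\le r\}$ such that
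\[
e^{2(w+u)}<W'\text{ on }\{|z|\le r\}\quad\text{for some }u\in\mathcal U,~W'\in\WW_\nu.
\]
This set is non-empty, open, and convex, and it is preserved by subtracting non-negative functions. Suppose that $w_0=\frac12\log W-(1-r)$ is not in $\mathcal K.$ By the Hahn--Banach theorem there is a probability measure $\omega$ on $\{|z|\le r\}$ with $\int w\,d\omega\le\int w_0\,d\omega$ for $w\in\mathcal K.$ Harmonic functions vanishing at $\lambda$ can be added to $w$ freely, so $\omega\in\RR_\lambda.$ Taking the supremum over $w,$ we get
\[
\Phi_\nu(\omega)-c\le\Phi_\mu(\omega)-(1-r),
\]
contrary to the definition of $c.$

So there are $u_r\in\mathcal U$ and $W_r\in\WW_\nu$ with
\[
e^{2(u_r-1+r)}W\le W_r\le K_\nu\quad\text{on }\{|z|\le r\}.
\]
By Harnack's theorem, along a sequence $r\to1$ we have $u_r\to u\in\mathcal U$ and $W_r\to W'\in\WW_\nu.$ Then $e^{2u}W\le W'$ on $\D,$ and Theorem \ref{Dom} completes Step 1.

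{\em Step 2. For each $n\ge1$ there is $u_n\in\mathcal U$ with $N(u_n,f_i)<1+\frac1n$ for $0\le i\le n.$}

Consider the set of $x\in\mathbb R^{n+1}$ for which some $u\in\mathcal U$ satisfies $x_i>N(u,f_i)$ for all $i.$ It is open and convex, and it is non-empty by Step 1. If it omits $(1+\frac1n,\dots,1+\frac1n),$ separation gives $s_i\ge0$ with sum $1$ such that $\sum_is_ix_i\ge1+\frac1n$ on it. Apply Step 1 with $t_i=(1-\delta)s_i+\frac\delta{n+1}.$ We obtain $u$ for which every $N(u,f_i),$ $i\le n,$ is finite and $\sum_is_iN(u,f_i)\le(1-\delta)^{-1}.$ For small $\delta$ this is a contradiction.

Since $N(u_n,f_0)<2,$ the functions $u_n$ are locally bounded above. A subsequence converges to some $u\in\mathcal U,$ and $N(u,f_i)\le1$ for all $i.$ Thus $\phi=e^{u+i\tilde u}$ belongs to $\ZZ(\mu,\nu),$ and $\log|\phi(\lambda)|=c.$
\end{proof}

\begin{corollary}\label{gProp}
If $\ZZ(\mu,\nu)$ or $\ZZ(\nu,\mu)$ is empty, then $g_{\mu,\nu}\equiv+\infty.$ Otherwise $U_{\mu,\nu}$ and $U_{\nu,\mu}$ are continuous subharmonic functions, and
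\begin{equation}\label{gMin}
g_{\mu,\nu}(\lambda)=\min\{-\log|\phi(\lambda)\psi(\lambda)|:~\phi\in\ZZ(\mu,\nu),~\psi\in\ZZ(\nu,\mu)\}.
\end{equation}
Each function $-\log|\phi\psi|$ in \eqref{gMin} is harmonic and non-negative.
\end{corollary}

\begin{proof}
Every $\phi\in\ZZ(\mu,\nu)$ satisfies $|\phi|^2\le K_\nu/K_\mu,$ so the family is locally equicontinuous. If it is non-empty, $\sup|\phi|$ is continuous and positive, and its logarithm is subharmonic. The product $\phi\psi$ is a contractive multiplier of $P^2(\mu),$ so $|\phi\psi|\le1.$ The rest is Theorem \ref{Duality}.
\end{proof}

\section{\textbf{Similarity and Quasisimilarity}}

We keep $G=\D$ and write $g=g_{\mu,\nu}.$ We use two standard facts of potential theory. If a subharmonic function lies below a superharmonic function, then its least harmonic majorant exists and lies between them. Also, least harmonic majorants are additive.

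\begin{proof}[Proof of Theorem \ref{Main} (1)]
If $\phi$ is a unitary multiplier, take $\psi=1/\phi$ in \eqref{gMin}. Conversely, if $g(0)=0,$ there are $\phi$ and $\psi$ in \eqref{gMin} with $|\phi(0)\psi(0)|=1.$ Then $\phi\psi$ is a unimodular constant. Both multipliers are contractions, so they are unitary.
\end{proof}

For similarity we need the following corona theorem of Uchiyama. A published proof is given by Rutsky \cite{rutsky}, whose theorem covers data in every order continuous sequence lattice. What matters is that the constant does not depend on $n.$

\begin{theorem}[Uchiyama]\label{Uchiyama}
For each $\delta>0$ there is $C(\delta)$ with the following property. If $n\ge1$ and $f_1,\dots,f_n\in H^\infty$ satisfy $\delta\le\max_j|f_j|\le1$ on $\D,$ then there are $a_j\in H^\infty$ with $\sum_ja_jf_j=1$ and $\sum_j|a_j|\le C(\delta)$ on $\D.$
\end{theorem}

\begin{lemma}\label{Partition}
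Let $\mathcal F$ be a subset of the unit ball of $H^\infty.$ Suppose that for each $\lambda\in\D$ some $\theta\in\mathcal F$ has $|\theta(\lambda)|\ge\delta.$ Then there are $\theta_j\in\mathcal F$ and $\eta_j\in H^\infty$ such that, with $C=C(\delta/4),$
\[
\sum_j|\eta_j|^2\le C\quad\text{and}\quad1\le C\sum_j|\eta_j\theta_j|^2\quad\text{on }\D.
\]
\end{lemma}

\begin{proof}
Choose points $z_j$ with $|z_j|\to1$ such that every point of $\D$ is within pseudohyperbolic distance $\delta/8$ of one of them. Choose $\theta_j\in\mathcal F$ with $|\theta_j(z_j)|\ge\delta,$ and put
\[
f_j(z)=\frac{1-|z_j|}{1-\bar z_jz}\,\theta_j(z).
\]
Then $|f_j|\le|\theta_j|\le1$ and $|f_j(z_j)|\ge\delta/2,$ and $f_j\to0$ locally uniformly. By Schwarz's lemma, $|f_j|\ge\delta/4$ within distance $\delta/8$ of $z_j.$

For each $r<1,$ Theorem \ref{Uchiyama} applies to finitely many of the functions $f_j(rz).$ Let $r\to1$ and take a diagonal subsequence of the solutions. We obtain $a_j\in H^\infty$ with $\sum_j|a_j|\le C.$ The identity $\sum_ja_jf_j=1$ survives in the limit, because $f_j\to0$ locally uniformly.

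Let $\eta_j$ be a square root of the outer factor of $a_j,$ with $\eta_j=0$ if $a_j=0.$ Then $|a_j|\le|\eta_j|^2$ on $\D,$ with equality a.e. on $\T.$ By subharmonicity, $\sum_j|\eta_j|^2\le C.$ Finally,
\[
1\le\Big(\sum_j|a_j||\theta_j|\Big)^2\le C\sum_j|\eta_j\theta_j|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main} (2)]
If $X$ is an invertible intertwiner, then $g\le\log(\|X\|\|X^{-1}\|)$ by \eqref{gMin}.

Conversely, suppose that $g\le B.$ Since $U_{\mu,\nu}\le-U_{\nu,\mu},$ there is a harmonic function $u$ between them. Thus
\begin{equation}\label{Sandwich}
u-B\le U_{\mu,\nu}\le u,\qquad-u-B\le U_{\nu,\mu}\le-u.
\end{equation}
Let $F=e^{u+i\tilde u}.$ By Theorem \ref{Duality} and \eqref{Sandwich}, Lemma \ref{Partition} applies to $\mathcal F=\{\phi/F:\phi\in\ZZ(\mu,\nu)\}$ with $\delta=e^{-B}.$ We get $\phi_j\in\ZZ(\mu,\nu)$ and $\eta_j\in H^\infty$ with $\sum_j|\eta_j|^2\le C$ and
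\[
|Ff|^2\le C\sum_j|\phi_j\eta_jf|^2,\quad f\in P^2(\mu).
\]
Two applications of Theorem \ref{Dom} show that $Ff\in P^2(\nu)$ and
\[
\|Ff\|_\nu^2\le C\sum_j\|\phi_j\eta_jf\|_\nu^2\le C\sum_j\|\eta_jf\|_\mu^2\le C^2\|f\|_\mu^2.
\]
In the same way, the second half of \eqref{Sandwich} shows that $1/F$ is a multiplier from $P^2(\nu)$ to $P^2(\mu)$ of norm at most $C.$
\end{proof}

We turn to quasisimilarity. Let $P[\sigma]$ denote the Poisson integral of a measure or function $\sigma$ on $\T.$ The next lemma belongs to the theory of harmonic majorants; compare \cite{hmnt}.

\begin{lemma}\label{Potential}
Let $q$ be the infimum of a non-empty family of non-negative harmonic functions on $\D,$ and let $h$ be its greatest harmonic minorant. Then $q-h\le P[b]$ for some non-negative $b\in L^1(m).$
\end{lemma}

\begin{proof}
Every member of the family is at least $h.$ After subtracting $h,$ we may therefore assume that $h=0.$ The function $q$ is continuous and superharmonic. Let $d(z,\zeta)=|z-\zeta|/|1-\bar\zeta z|.$ By the Riesz decomposition,
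\[
q(z)=\int\log\frac1{d(z,\zeta)}\,d\rho(\zeta),\qquad\rho\ge0,\quad\int(1-|\zeta|^2)\,d\rho(\zeta)<\infty.
\]
Harnack's inequality passes to infima, so $q(z)\le3q(w)$ when $d(z,w)=\frac12.$ Average over this circle with respect to harmonic measure at $z.$ The mean of $\log(1/d(w,\zeta))$ is
\[
\min\Big(\log2,\,\log\frac1{d(z,\zeta)}\Big)\le1-d(z,\zeta)^2\le(1-|\zeta|^2)\operatorname{Re}\frac{1+\bar\zeta z}{1-\bar\zeta z}.
\]
As a function of $z,$ the right side is the Poisson integral of a positive function with integral $1-|\zeta|^2.$ Integration against $3\rho$ gives $b.$
\end{proof}

Suppose that $g$ is finite. The singular inner factor of $\Theta_{\mu,\nu}$ is the function $I_\sigma$ with $|I_\sigma|=e^{-P[\sigma]},$ where $\sigma$ is the singular part of the boundary measure of the greatest harmonic minorant of $g.$ The following theorem says that one pair of multipliers is optimal at all points, up to an outer factor.

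\begin{theorem}\label{Optimal}
Suppose that $g$ is finite.
\newline
(1) $I_\sigma$ divides $\phi\psi$ for all $\phi\in\ZZ(\mu,\nu)$ and $\psi\in\ZZ(\nu,\mu).$
\newline
(2) There are $\phi\in\ZZ(\mu,\nu)$ and $\psi\in\ZZ(\nu,\mu)$ such that $\phi\psi/I_\sigma$ is outer.
\end{theorem}

\begin{proof}
Part (1) follows from $-\log|\phi\psi|\ge g\ge P[\sigma].$

For (2), choose pairs $(\phi_j,\psi_j),$ $j\ge1,$ that are dense in $\ZZ(\mu,\nu)\times\ZZ(\nu,\mu)$ for locally uniform convergence. Write $-\log|\phi_j\psi_j|=P[\rho_j].$ Then $g=\inf_jP[\rho_j].$ Put
\[
U=\sup_j\,(\log|\phi_j|-j),\qquad V=\sup_j\,(\log|\psi_j|-j).
\]
Locally these are maxima of finitely many harmonic functions, so they are subharmonic. The function
\[
q=-U-V=\inf_{i,j}\,(-\log|\phi_i\psi_j|+i+j)
\]
is an infimum of non-negative harmonic functions, and
\begin{equation}\label{qBounds}
g\le q\le P[\rho_j]+2j\quad\text{for all }j.
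\end{equation}

Let $h_1$ be the greatest harmonic minorant of $q,$ and let $\sigma_1$ be the singular part of its boundary measure. The left inequality in \eqref{qBounds} gives $\sigma\le\sigma_1.$ The right one gives $\sigma_1\le\rho_j+2jm,$ and hence $\sigma_1\le\rho_j,$ for all $j.$ So $P[\sigma_1]\le g,$ which implies $\sigma_1\le\sigma.$ Therefore $\sigma_1=\sigma.$

Since $U\le-V,$ the least harmonic majorants $u$ of $U$ and $v$ of $V$ exist, and $u+v=-h_1.$ By Lemma \ref{Potential},
\[
(u-U)+(v-V)=q-h_1\le P[b]
\]
for some non-negative $b\in L^1(m).$ Both terms on the left are non-negative. Let $\phi$ and $\psi$ be analytic functions with
\[
\log|\phi|=u-P[b]\le U,\qquad\log|\psi|=v-P[b]\le V.
\]
Then $|\phi f|^2\le\sum_je^{-2j}|\phi_jf|^2$ for $f\in P^2(\mu),$ so $\phi\in\ZZ(\mu,\nu)$ by Theorem \ref{Dom}. Likewise $\psi\in\ZZ(\nu,\mu).$ Finally $-\log|\phi\psi|=h_1+2P[b],$ and the singular part of its boundary measure is $\sigma.$
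\end{proof}

\begin{proof}[Proof of Theorem \ref{Main} (3)]
If $O$ is a bounded outer function, there are $O_n\in H^\infty$ with $OO_n\to1$ pointwise and boundedly. Then $OO_nf\to f$ weakly, so multiplication by $O$ has dense range in $P^2(\mu)$ and in $P^2(\nu).$ Hence, in either space, $\Theta_{\mu,\nu}$ is cyclic if and only if $I_\sigma$ is.

Suppose that $S_\mu$ and $S_\nu$ are quasisimilar. After scaling, the two intertwiners are given by $\phi\in\ZZ(\mu,\nu)$ and $\psi\in\ZZ(\nu,\mu),$ so $g$ is finite. Multiplication by $\phi\psi$ has dense range in both spaces. By Theorem \ref{Optimal} (1), so does multiplication by $I_\sigma.$

Conversely, suppose that $g$ is finite and $I_\sigma$ is cyclic in both spaces. Take $\phi$ and $\psi$ from Theorem \ref{Optimal} (2). Then $\phi\psi$ is cyclic in both spaces. Since $\phi P^2(\mu)\supset\phi\psi P^2(\nu)$ and $\psi P^2(\nu)\supset\phi\psi P^2(\mu),$ both multipliers have dense range. They are also injective.
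\end{proof}

The superharmonicity of $g$ has consequences even when $g$ cannot be computed.

\begin{corollary}\label{Fuchsian}
Let $\mu$ and $\nu$ be analytic on $\D,$ and let $\Gamma$ be a Fuchsian group of finite coarea. Suppose that for every $\gamma\in\Gamma,$ the operators $\gamma(S_\mu)$ and $\gamma(S_\nu)$ are unitarily equivalent to $S_\mu$ and $S_\nu,$ respectively. If $S_\mu$ and $S_\nu$ are quasisimilar, then they are similar.
\end{corollary}

\begin{proof}
By \eqref{gMin}, $g$ depends only on the unitary equivalence classes of the two operators. The function belonging to the pair $\gamma(S_\mu),\gamma(S_\nu)$ is $g\circ\gamma^{-1}.$ So $g$ is $\Gamma$-invariant, and it is finite by Theorem \ref{Main} (3). It descends to a non-negative superharmonic function on $\D/\Gamma,$ a compact surface with finitely many points removed. Hence $g$ is constant, and Theorem \ref{Main} (2) applies.
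\end{proof}

\section{\textbf{Reducible and Non-cyclic Subnormal Operators}}

Let $\mu$ and $\nu$ now be arbitrary, decomposed as in Theorem \ref{Thomson}. When $\abpe(\mu)=\abpe(\nu),$ we number the pieces so that $\mu_i$ and $\nu_i$ are analytic on the same component $G_i.$

\begin{corollary}\label{General}
Consider the condition
\begin{equation}\label{Same}
\abpe(\mu)=\abpe(\nu),\qquad\mu_0\ll\nu_0\ll\mu_0.
\end{equation}
(1) $S_\mu$ and $S_\nu$ are similar if and only if \eqref{Same} holds and the functions $g_{\mu_i,\nu_i},$ $i\ge1,$ are uniformly bounded.
\newline
(2) $S_\mu$ and $S_\nu$ are quasisimilar if and only if \eqref{Same} holds and, for each $i\ge1,$ $g_{\mu_i,\nu_i}$ is finite and $\Theta_{\mu_i,\nu_i}$ is cyclic for $S_{\mu_i}$ and $S_{\nu_i}.$
\end{corollary}

\begin{proof}
For sufficiency, take direct sums. In (1) we use the uniform bounds in Theorem \ref{Main} (2), and in (2) we scale the intertwiners to be contractions.

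For necessity, suppose that $XS_\mu=S_\nu X$ and $X$ has dense range. The analytic function $\phi=\widehat{X1}$ has no zeros on $\abpe(\nu),$ and $p=\widehat{Xp}/\phi$ there for every polynomial $p.$ Hence $\abpe(\nu)\subset\abpe(\mu).$ By symmetry the two sets are equal when the operators are quasisimilar.

Let $P_i$ be the projection onto $P^2(\nu_i).$ The vector $P_iXf$ is the function $\phi\hat f$ on $G_i,$ so it depends only on the component of $f$ in $P^2(\mu_i).$ Thus $\phi|_{G_i}$ is a multiplier from $P^2(\mu_i)$ to $P^2(\nu_i)$ with dense range and norm at most $\|X\|.$ If $X$ is invertible, the multiplier obtained from $X^{-1}$ is its inverse. The conditions on $g_{\mu_i,\nu_i}$ now follow from Theorem \ref{Main} and \eqref{gMin}. Finally, the normal parts are unitarily equivalent by \cite{c80}, which means that $\mu_0\ll\nu_0\ll\mu_0.$
\end{proof}

Our last result shows what happens without cyclicity. Two tuples of operators are called similar if one invertible operator intertwines all their entries. We use the classical device of encoding operators by systems of subspaces (see \cite{ew}).

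\begin{theorem}\label{Wild}
Fix $d\ge1.$ To each tuple $T=(T_1,\dots,T_d)$ of operators on a separable Hilbert space one can assign a subnormal operator $S_T$ so that $S_T$ is similar to $S_{T'}$ if and only if $T$ is similar to $T'.$
\end{theorem}

\begin{proof}
Let $T$ act on $E.$ Define $L_1,\dots,L_{d+3}:E\oplus E\to E$ by sending $(x,y)$ to
\[
x,\quad y,\quad y-x,\quad y-T_1x,\ \dots,\ y-T_dx,
\]
respectively. Fix disjoint open sectors $V_1,\dots,V_{d+3}$ of $\D,$ and let $dA$ be area measure. Let $\mathcal H_T$ be the space of analytic functions $f:\D\to E\oplus E$ for which
\[
\|f\|^2=\int_\D\|f(z)\|^2(1-|z|)\,dA+\sum_i\int_{V_i}\|L_if(z)\|^2\,dA<\infty.
\]
It embeds isometrically as an invariant subspace of a direct sum of $L^2$ spaces, so multiplication by $z$ on $\mathcal H_T$ is a subnormal operator $S_T.$

If $B$ is invertible and $BT_j=T_j'B$ for all $j,$ then $L_i'(B\oplus B)=BL_i.$ Hence $B\oplus B$ gives a similarity between $S_T$ and $S_{T'}.$

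Conversely, let $XS_T=S_{T'}X.$ Difference quotients of elements of $\mathcal H_T$ belong to $\mathcal H_T.$ Therefore $(Xf)(w)=\Psi(w)f(w),$ where $\Psi(w)e=(Xe)(w)$ is analytic in $w.$ Fix $i$ and $e\in\ker L_i.$ Let $w$ be close to a closed arc contained in the interior of the arc $\overline{V_i}\cap\T,$ and put $s=1-|w|$ and $f=s^2(1-\bar wz)^{-2}e.$

In the formula for $\|f\|^2,$ the first integral is $O(s^3),$ the integral over $V_i$ vanishes, and the others are $O(s^4).$ By the mean value inequality on $\D(w,s)\subset V_i,$
\[
s^2\|L_i'\Psi(w)e\|^2\le C\|Xf\|^2=O(s^3).
\]
So the analytic function $L_i'\Psi(w)e$ tends to zero along an arc, and it vanishes identically. Thus $\Psi(0)\ker L_i\subset\ker L_i'$ for all $i.$ The first three inclusions say that $\Psi(0)=B\oplus B$ for some $B.$ The others say that $BT_j=T_j'B.$ If $X$ is invertible, so is $\Psi(0),$ and hence so is $B.$
\end{proof}

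\end{document}
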